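\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\hn}{\hat{\nu}}
\newcommand{\dH}{\dim_{H}}

\begin{document}
\title[Uniform approximation in continued fractions]
{A short proof of the Tan--Zhou theorem on uniform Diophantine approximation in continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tan and Zhou determined the Hausdorff dimension of the set of points whose orbits under the Gauss map approach a quadratic irrational with prescribed uniform and asymptotic exponents. We give a short, self-contained proof. One limsup covering yields all the upper bounds, and one Cantor construction yields all the lower bounds. We also recover their results on the run-length function, and correct an endpoint value in their formula for the uniform Diophantine set.
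\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

\subsection{Uniform Diophantine approximation}
By Dirichlet's theorem, for a real number $x$ and \emph{every} $Q>1$ there are integers $p$ and $1\le q<Q$ with $|qx-p|\le1/Q$. Statements of this kind are called uniform, in contrast with asymptotic statements, which ask only for infinitely many good approximations.

Both notions make sense for an orbit approaching a fixed target. The asymptotic question is the shrinking target problem of Hill \& Velani \cite{HV}; for continued fractions it was treated by Li, Wang, Wu \& Xu \cite{LWWX}. On the uniform side, measure-theoretic results can be found in \cite{KKP,KKR}. Bugeaud \& Liao \cite{BL} computed Hausdorff dimensions for $b$-ary and $\beta$-expansions, and Zhang \cite{Z} considered self-conformal sets. Our subject is the theorem of Tan \& Zhou \cite{TZ} for the Gauss map.

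Let $T\colon[0,1)\to[0,1)$ be given by $T(0)=0$ and $T(x)=1/x \bmod 1$. For an irrational $x=[a_1(x),a_2(x),\ldots]$, let $q_n(x)$ be the denominator of its $n$-th convergent, and let $I_n(x)$ be the interval of points having the same first $n$ partial quotients as $x$. Fix a quadratic irrational $y\in(0,1)$ and put
\[
\mathcal U(y,\hn)=\Big\{x\in[0,1)\colon \min_{1\le n\le N}|T^n(x)-y|<|I_N(y)|^{\hn}\text{ for all large }N\Big\}.
\]
The uniform and asymptotic exponents of $x$ are
\begin{align*}
\hn(x)&=\sup\{v\ge0\colon x\in\mathcal U(y,v)\},\\
\nu(x)&=\sup\{v\ge0\colon |T^n(x)-y|<|I_n(y)|^{v}\text{ for infinitely many }n\},
\end{align*}
and we write
\[
E(\hn)=\{x\colon\hn(x)=\hn\},\qquad E(\hn,\nu)=\{x\colon \hn(x)=\hn,\ \nu(x)=\nu\}.
\]
Let $\chi=\lim_n\frac2n\log q_n(y)$, and let $P(s)$ be the pressure of the potential $-s\log|T'|$ (see Section \ref{sec:pressure}). For $0\le\beta<1$, let $s(\beta,y)$ be the solution of
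\begin{equation}\label{eq:s}
(1-\beta)P(s)=\beta\chi s,
\end{equation}
and let $s(1,y)=1/2$.

\begin{thm}\label{thm:U}
If $0\le\hn<1$, then
$\dH\mathcal U(y,\hn)=s\big(\frac{4\hn}{(1+\hn)^2},y\big)$.
If $\hn\ge1$, then $\mathcal U(y,\hn)$ is countable.
\end{thm}

\begin{thm}\label{thm:E}
If $0\le\hn\le1$, then
\[
\dH E(\hn)=\dH\{x\colon\hn(x)\ge\hn\}=s\Big(\frac{4\hn}{(1+\hn)^2},y\Big).
\]
If $\hn>1$, then both sets are countable.
\end{thm}

The main theorem prescribes both exponents. Call the pair $(\hn,\nu)$ \emph{admissible} if $0<\nu\le\infty$ and $0\le\hn\le\nu/(1+\nu)$. For such a pair set
\[
\theta=\frac{\hn}{\nu},\qquad
\xi(\hn,\nu)=\frac{\nu^2}{(1+\nu)(\nu-\hn)}=\frac{\nu}{1+\nu}\cdot\frac1{1-\theta}\in(0,1].
\]
When $\nu=\infty$ we read $\nu/(1+\nu)=1$, $\theta=0$ and $\xi=1$.

\begin{thm}[Tan \& Zhou]\label{thm:main}
For $0\le\hn\le\nu\le\infty$,
\[
\dH E(\hn,\nu)=
\begin{cases}
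1,&\text{if }\nu=0;\\
s\big(\xi(\hn,\nu),y\big),&\text{if $(\hn,\nu)$ is admissible};\\
0,&\text{otherwise.}
\end{cases}
\]
\end{thm}

\begin{cor}[\cite{LWWX,TZ}]\label{cor}
For $0\le\nu\le\infty$, the sets $\{x\colon\nu(x)=\nu\}$ and $\{x\colon\nu(x)\ge\nu\}$ have dimension $s\big(\frac{\nu}{1+\nu},y\big)$.
\end{cor}

Some comments on the statements and the proofs are in order. All comparisons are with the arXiv version of \cite{TZ}.

\begin{itemize}
\item The proofs in \cite{TZ} are written for $y=[i,i,\ldots]$, and the extension to other quadratic irrationals is asserted in a remark. We treat all of them together. The number $s(\beta,y)$ is the limit of the pre-dimensional numbers used in those proofs. The pressure equation displayed in \cite{TZ} has $\chi/2$ where these numbers require $\chi$.

\item Theorems \ref{thm:U} and \ref{thm:E} are also from \cite{TZ}, with one correction. It is stated there that $\dH\mathcal U(y,1)=s(1,y)=1/2$. This is the right value for $E(1)$, but we show that $\mathcal U(y,1)$ is countable.

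\item For the upper bound we start, as \cite{TZ} does, from the record blocks of Bugeaud \& Liao \cite{BL}, in whose paper the geometric series of Lemma \ref{lem:point} also appears. We keep only a \emph{fixed} number of these blocks. This places each point in an ordinary limsup set, and a single covering then serves for all the statements above. We need no growth estimate for the records, no slicing according to the value of $\nu(x)$, and neither Philipp's metric theorem nor the result of \cite{LWWX}.

\item For the lower bound we let the alphabet grow with the position and reserve the perfect squares for separating digits. (Separating digits are used in \cite{BL,TZ} too.) The Cantor set so obtained lies in $E(\hn,\nu)$ itself, and it is enough to bound one partition sum. The passage from this sum to the dimension uses a measure of Rempe-Gillen \& Urba\'nski \cite{RU}; see \cite{NT} for an earlier application of their theory to growing partial quotients. This replaces the pre-dimensional numbers, the case-by-case H\"older estimates, the digit-insertion maps and the separate constructions for $\nu=\infty$ in \cite{TZ}. It also covers the curve $\hn=\nu/(1+\nu)$, on which the Cantor sets with bounded partial quotients used in \cite{TZ} have dimension zero.
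\end{itemize}

\subsection{Run-length function}
Let $R_n(x)$ be the length of the longest block of equal terms in $a_1(x),\ldots,a_n(x)$. Wang \& Wu \cite{WW} found its almost sure growth rate and studied the exceptional sets; for recent work see \cite{L}. Put
\[
F(\alpha)=\Big\{x\colon\liminf_{n\to\infty}\frac{R_n(x)}n=\alpha\Big\},\qquad
G(\beta)=\Big\{x\colon\limsup_{n\to\infty}\frac{R_n(x)}n=\beta\Big\},
\]
and $y_1=[1,1,\ldots]$. Our argument also gives the two remaining theorems of \cite{TZ}.

\begin{thm}\label{thm:FG}
For $0\le\alpha\le\beta\le1$,
\[
\dH\big(F(\alpha)\cap G(\beta)\big)=
\begin{cases}
1,&\text{if }\beta=0;\\
s\big(\frac{\beta^2(1-\alpha)}{\beta-\alpha},y_1\big),&\text{if $\beta>0$ and }\alpha\le\frac{\beta}{1+\beta};\\
0,&\text{otherwise.}
\end{cases}
\]
\end{thm}

\begin{thm}\label{thm:F}
The set $F(\alpha)$ has dimension $s(4\alpha(1-\alpha),y_1)$ if $0\le\alpha\le1/2$, and dimension $0$ if $1/2<\alpha\le1$.
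\end{thm}

\section{Preliminaries}

We write $f\ll g$ or $g\gg f$ for $f=O(g)$, and $f\asymp g$ when $f\ll g\ll f$. Implied constants may depend on $y$ and on the fixed parameters.

\subsection{Properties of continued fractions}
We use the following textbook facts (see \cite{K}). For a word $w=a_1\cdots a_n$ of positive integers, of length $|w|=n$, write $[a_1,\ldots,a_n]=p_n/q_n=p(w)/q(w)$ in lowest terms. The empty word has $q=1$. The interval $I(w)$ of points whose expansion begins with $w$ is, up to endpoints, the image of $[0,1]$ under the inverse branch
\begin{equation}\label{eq:branch}
\phi_w(t)=\frac{p_n+tp_{n-1}}{q_n+tq_{n-1}}\quad\text{of }T^n,
\qquad\text{and}\qquad
\frac1{4q(w)^2}\le|\phi_w'(t)|\le\frac1{q(w)^2}.
\end{equation}
We have $q(w)\ge2^{(n-1)/2}$. The identity $q(wv)=q_nq(v)+q_{n-1}p(v)$ gives
\begin{equation}\label{eq:mult}
q(w)q(v)\le q(wv)\le2q(w)q(v).
\end{equation}
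By Lagrange's theorem the orbit of $y$ is finite, so $d=\max_ja_j(y)$ is finite. Since this orbit is eventually periodic, the chain rule and \eqref{eq:branch} give
\begin{equation}\label{eq:y}
|I_n(y)|^{-1}\asymp q_n(y)^2\asymp|(T^n)'(y)|\asymp e^{\chi n},
\end{equation}
where $\chi>0$ is the mean of $\log|T'|$ over the cycle.

\begin{lem}\label{lem:ball}
If $x$ is irrational and $a_{n+1}(x),a_{n+2}(x)\le M$, then $I_n(x)$ contains the ball of centre $x$ and radius $\big(4(M+2)q_n(x)^2\big)^{-1}$.
\end{lem}

\begin{proof}
The hypothesis gives $\frac1{M+1}<T^n(x)<1-\frac1{M+2}$. Now apply \eqref{eq:branch}.
\end{proof}

The mass distribution principle \cite[Proposition 2.3]{F} states that a Borel set $X$ has $\dH X\ge s$ if it carries a probability measure $\mu$ with $\liminf_{r\to0}\log\mu(B(x,r))/\log r\ge s$ for all $x\in X$. It yields the following easy case of the non-autonomous Bowen formula. The measure in the proof is that of \cite[Theorem 3.2]{RU}.

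\begin{lem}\label{lem:moran}
Let $0<s\le1$ and let $\emptyset\ne D_j\subseteq\{1,\ldots,j+d\}$ for $j\ge1$. Put
\[
X=\{x\colon a_j(x)\in D_j\text{ for all }j\},\qquad
W_n=\sum_{w\in D_1\times\cdots\times D_n}q(w)^{-2s}.
\]
If $W_n\ge1$ for all large $n$, then $\dH X\ge s$.
\end{lem}

\begin{proof}
Identify $X$ with the compact space $\prod_jD_j$. Let $\mu_N$ be a probability measure on $X$ that gives mass $q(w)^{-2s}/W_N$ to each cylinder $w$ of length $N$. Let $n<N$, and let $S$ be the sum of $q(v)^{-2s}$ over $v\in D_{n+1}\times\cdots\times D_N$. By \eqref{eq:mult}, for $x\in X$,
\[
\mu_N(I_n(x))\le\frac{q_n(x)^{-2s}S}{W_nS/4}=\frac{4q_n(x)^{-2s}}{W_n}.
\]
Cylinders are open and closed in $X$, so a weak limit point $\mu$ of $(\mu_N)$ satisfies the same bound.

Fix $x\in X$ and put $r_n=\big(4(n+d+4)q_n(x)^2\big)^{-1}$, which decreases to $0$. If $n$ is large and $r_{n+1}\le r<r_n$, then Lemma \ref{lem:ball} gives $\mu(B(x,r))\le4q_n(x)^{-2s}$. Moreover $\log(1/r)=2\log q_n(x)+O(\log n)$, because $a_{n+1}(x)\le n+1+d$. Since $\log q_n(x)\gg n$, the mass distribution principle applies.
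\end{proof}

\subsection{Pressure function}\label{sec:pressure}
The facts in this subsection are standard (compare \cite{MU}). For $0<s\le1$ and $B\in\mathbb N$, let
\[
Z_{n,B}(s)=\sum_{w\in\{1,\ldots,B\}^n}q(w)^{-2s}.
\]
When $s>1/2$ we also allow $B=\infty$, as $Z_{1,\infty}(s)=\zeta(2s)<\infty$. By \eqref{eq:mult}, the sequence $Z_{n,B}$ is submultiplicative in $n$ and $Z_{n,B}/4$ is supermultiplicative. By Fekete's lemma, $P_B(s)=\lim_n\frac1n\log Z_{n,B}(s)$ exists and
\begin{equation}\label{eq:Z}
e^{nP_B(s)}\le Z_{n,B}(s)\le4e^{nP_B(s)}\qquad(n\ge0).
\end{equation}
The pressure in \eqref{eq:s} is $P=P_\infty$.

\begin{lem}\label{lem:P}
The function $s(\cdot,y)$ is a decreasing homeomorphism from $[0,1]$ onto $[1/2,1]$. If $1/2<s\le1$ and $0\le\beta<1$, then $\lim_{B\to\infty}P_B(s)=P(s)\ge0$, and $(1-\beta)P(s)-\beta\chi s$ has the sign of $s(\beta,y)-s$.
\end{lem}

\begin{proof}
By \eqref{eq:Z}, the convergence of $\frac1n\log Z_{n,B}(s)$ is uniform in $B$ and $s$. Hence $P_B\to P$, and $P$ is continuous on $(1/2,1]$. It is strictly decreasing because $q(w)\ge2^{(|w|-1)/2}$. We have $P(1)=0$ because $Z_{n,\infty}(1)\asymp\sum_{|w|=n}|I(w)|=1$, and $P(s)\ge\log(\zeta(2s)/4)\to\infty$ as $s\downarrow1/2$. So $s\mapsto P(s)/(P(s)+\chi s)$ is a decreasing homeomorphism from $(1/2,1]$ onto $[0,1)$. Its inverse is $s(\cdot,y)$, and the assertions follow.
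\end{proof}

\section{Proof of Theorem \ref{thm:main}: Upper bound}\label{sec:upper}

Let $\Omega$ be the set of irrationals in $[0,1)$ whose orbit does not contain $y$. Its complement is countable. For $x\in\Omega$, let $\ell(n)$ be the length of the longest common prefix of the expansions of $T^n(x)$ and $y$, and let $L(N)=\max_{1\le n\le N}\ell(n)$. The point $T^n(x)$ lies in $I_{\ell(n)}(y)$ but not in $I_{\ell(n)+1}(y)$. So Lemma \ref{lem:ball}, applied to $y$, and \eqref{eq:y} give
\begin{equation}\label{eq:dist}
|T^n(x)-y|\asymp e^{-\chi\ell(n)}.
\end{equation}
Consequently
\begin{equation}\label{eq:exp}
\hn(x)=\liminf_{N\to\infty}\frac{L(N)}N,\qquad
\nu(x)=\limsup_{n\to\infty}\frac{\ell(n)}n=\limsup_{N\to\infty}\frac{L(N)}N.
\end{equation}

\begin{lem}\label{lem:overlap}
There is an integer $c=c(y)$ such that $n<n'$ and $\ell(n)<\ell(n')$ imply $n+\ell(n)<n'+c$.
\end{lem}

\begin{proof}
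Choose $c\ge1$ so that $y$ is the only point of its finite orbit in $I_c(y)$. Let $j=n'-n$ and suppose that $\ell(n)\ge j+c$. Then the first $c$ digits of $T^{n'}(x)$ agree with those of both $T^j(y)$ and $y$, so $T^j(y)=y$. But then $\ell(n)=j+\ell(n')$, a contradiction.
\end{proof}

Call a prefix of the expansion of $y$ a \emph{target word}. For $K\in\mathbb N$ and $0<\beta<1$, let $\mathcal A_N(K,\beta)$ be the set of words of length $N$ of the form
\[
u_1v_1\cdots u_Kv_K,\qquad v_1,\ldots,v_K\text{ target words},\qquad|v_1|+\cdots+|v_K|\ge\beta N.
\]
Let $A(K,\beta)$ be the set of $x$ such that $a_1(x)\cdots a_N(x)\in\mathcal A_N(K,\beta)$ for infinitely many $N$.

\begin{lem}\label{lem:point}
Let $x\in\Omega\cap E(\hn,\nu)$ with $\nu>0$. Then $(\hn,\nu)$ is admissible, and $x\in\bigcup_KA(K,\beta)$ whenever $0<\beta<\xi(\hn,\nu)$.
\end{lem}

\begin{proof}
As $\nu>0$, the function $\ell$ is unbounded. Define its record times by $n_1=1$ and $n_{k+1}=\min\{n>n_k\colon\ell(n)>\ell(n_k)\}$. Put $l_k=\ell(n_k)-c$ and $m_k=n_k+l_k$. For large $k$ the positions in $(n_k,m_k]$ carry a target word. These blocks are disjoint, since Lemma \ref{lem:overlap} and the definition of $n_k$ give
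\begin{equation}\label{eq:record}
m_k<n_{k+1},\qquad L(N)=l_k+c\quad\text{for }n_k\le N<n_{k+1}.
\end{equation}
By \eqref{eq:exp}, we have $\hn=\liminf l_k/n_{k+1}$ and $\nu=\limsup l_k/n_k$. Therefore
\[
\hn\le\limsup_{k\to\infty}\frac{l_k}{m_k}=\frac\nu{1+\nu},\qquad
\liminf_{k\to\infty}\frac{l_{k-1}}{l_k}=\liminf_{k\to\infty}\frac{l_{k-1}/n_k}{l_k/n_k}\ge\theta.
\]
The first relation is admissibility. Together they give, for each fixed $K$,
\[
\limsup_{k\to\infty}\frac{l_k+l_{k-1}+\cdots+l_{k-K+1}}{m_k}\ge\frac\nu{1+\nu}\big(1+\theta+\cdots+\theta^{K-1}\big).
\]
The right side tends to $\xi(\hn,\nu)$ as $K\to\infty$. Once it exceeds $\beta$, the prefixes of length $N=m_k$ show that $x\in A(K,\beta)$.
\end{proof}

\begin{lem}\label{lem:cover}
$\dH A(K,\beta)\le s(\beta,y)$.
\end{lem}

\begin{proof}
Let $s(\beta,y)<s\le1$. There is one target word of each length $l$, so by \eqref{eq:y}
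\begin{equation}\label{eq:target}
\sum_{v\text{ target},\ |v|=l}q(v)^{-2s}\ll e^{-\chi sl}.
\end{equation}
The lengths of $u_1,v_1,\ldots,u_K,v_K$ can be chosen in at most $(N+1)^{2K}$ ways. For each choice, split $q(w)$ by \eqref{eq:mult}, then sum over each $u_j$ by \eqref{eq:Z} and over each $v_j$ by \eqref{eq:target}. Since $|I(w)|\le q(w)^{-2}$ and $P(s)\ge0$, we obtain
\[
\sum_{w\in\mathcal A_N(K,\beta)}|I(w)|^s\ll(N+1)^{2K}\exp\Big(N\big((1-\beta)P(s)-\beta\chi s\big)\Big).
\]
By Lemma \ref{lem:P} this is summable in $N$. For every $N_0$, the intervals with $N\ge N_0$ cover $A(K,\beta)$. Hence $\mathcal H^s(A(K,\beta))=0$.
\end{proof}

\begin{prop}\label{prop:upper}
For $0<\beta\le1$,
\[
\dH\big\{x\in\Omega\colon\nu(x)>0,\ \xi(\hn(x),\nu(x))\ge\beta\big\}\le s(\beta,y).
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:point}, the set lies in $\bigcup_KA(K,\beta')$ whenever $0<\beta'<\beta$. Apply Lemma \ref{lem:cover} and let $\beta'\uparrow\beta$.
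\end{proof}

This proves the upper bound in Theorem \ref{thm:main} for admissible pairs. If $\nu>0$ and the pair is not admissible, then $E(\hn,\nu)$ misses $\Omega$ and is countable. Finally, taking $\beta=1,\frac12,\frac13,\ldots$ shows that $\{x\in\Omega\colon\nu(x)>0\}$ is a countable union of sets of dimension less than $1$. As $\hn(x)\le\nu(x)$ on $\Omega$, the set $E(0,0)$ has full Lebesgue measure. This settles the case $\nu=0$.

\section{Proof of Theorem \ref{thm:main}: Lower bound}\label{sec:lower}

Fix an admissible pair $(\hn,\nu)$ and write $\xi=\xi(\hn,\nu)$.

\subsection{A Cantor subset of $E(\hn,\nu)$}
Put $t_k=k^{1/4}$ and $n_1=1$, and define recursively
\[
l_k=\big\lceil\min\{\nu,t_k\}\,n_k\big\rceil,\quad
m_k=n_k+l_k,\quad
n_{k+1}=\Big\lceil\max\Big\{\Big(1+\frac1{t_k}\Big)m_k,\ \frac{l_k}{\hn+1/t_k}\Big\}\Big\rceil.
\]
The slowly growing $t_k$ is there to accommodate the extreme values of $\hn$ and $\nu$. We have $n_k<m_k<n_{k+1}$, the sequence $l_k$ is non-decreasing, and $n_k$ grows at least exponentially. Moreover
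\begin{equation}\label{eq:limits}
\frac{l_k}{n_k}\to\nu,\qquad\frac{l_k}{n_{k+1}}\to\min\Big\{\frac\nu{1+\nu},\hn\Big\}=\hn.
\end{equation}

Call a position $j\ge1$ \emph{copied} if $n_k<j\le m_k$ for some $k$. Call it \emph{marked} if it is one of the $n_k$, one of the $m_k+1$, or a perfect square that is not copied. All other positions are \emph{free}. Let $X$ be the set of Lemma \ref{lem:moran} with
\[
D_j=
\begin{cases}
\{a_{j-n_k}(y)\},&\text{if }n_k<j\le m_k;\\
\{j+d\},&\text{if $j$ is marked};\\
\{1,\ldots,\lfloor\sqrt j\rfloor\},&\text{if $j$ is free}.
\end{cases}
\]

An interval of unmarked positions either lies in one block $(n_k,m_k]$, or consists of free positions and lies strictly between two consecutive squares. The digit at a marked position exceeds $d$, so it occurs in no target word. Hence every $x\in X$ belongs to $\Omega$ and satisfies
\begin{equation}\label{eq:L}
l_k\le L(N)\le\max\{l_k,2\sqrt N\}\qquad\text{for }n_k\le N<n_{k+1}.
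\end{equation}
By \eqref{eq:exp} and \eqref{eq:limits}, it follows that $X\subseteq E(\hn,\nu)$.

\subsection{Lower bound of $\dH X$}
Let $f(n)$ and $h(n)$ be the numbers of copied and of free positions in $[1,n]$. There are $O(\sqrt n)$ marked ones. Cut $[1,n]$ into single marked positions and maximal unmarked intervals, and consider the sum $W_n$ of Lemma \ref{lem:moran}. By \eqref{eq:mult}, it is at least $4^{-O(\sqrt n)}$ times the product of the corresponding sums over the pieces.

A marked position contributes at least $(n+d)^{-2}$. A copied piece of length $l$ contributes $\gg e^{-\chi sl}$, by \eqref{eq:y}. On a free piece of length $l$, the number $B=\lfloor\sqrt j\rfloor$ is constant, and the contribution is at least $e^{lP_B(s)}$, by \eqref{eq:Z}. Thus
\begin{equation}\label{eq:W}
\log W_n\ge\sum_{j\le n,\ j\text{ free}}P_{\lfloor\sqrt j\rfloor}(s)-\chi sf(n)-o(n).
\end{equation}

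\smallskip
\noindent\textsc{Case 1:} $\xi<1$. Then $\nu<\infty$, and $l_{k-1}/l_k\to\theta$ by \eqref{eq:limits}. Summing the relation $l_j-l_{j-1}=(1-\theta+o(1))l_j$ over $2\le j\le k$ gives $l_k=(1-\theta+o(1))f(m_k)$. On $[n_k,n_{k+1}]$ the ratio $f(n)/n$ is largest at $n=m_k$, so
\[
\limsup_{n\to\infty}\frac{f(n)}n=\lim_{k\to\infty}\frac{l_k}{(1-\theta)m_k}=\xi.
\]
Let $1/2<s<s(\xi,y)$. Since $P_B(s)\to P(s)$, the sum in \eqref{eq:W} equals $(n-f(n))P(s)+o(n)$. By Lemma \ref{lem:P},
\[
\liminf_{n\to\infty}\frac{\log W_n}n\ge(1-\xi)P(s)-\xi\chi s>0.
\]

\smallskip
\noindent\textsc{Case 2:} $\xi=1$. Let $n$ be large and $n_k\le n<n_{k+1}$. The recursion gives $n_{k+1}\ll t_k^2n_k$ and $k\ll\log n$, whence
\[
n-f(n)\ge n_k-m_{k-1}\ge\frac{n_k}{2t_k}\gg\frac n{t_k^3}\gg\frac n{(\log n)^{3/4}}.
\]
So $h(n)\gg n(\log n)^{-3/4}$ as well, and
\[
\sum_{j\le n,\ j\text{ free}}\log\lfloor\sqrt j\rfloor\ \ge\sum_{j\le h(n)}\log\lfloor\sqrt j\rfloor\gg h(n)\log h(n)\gg n(\log n)^{1/4}.
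\]
Let $0<s<1/2=s(1,y)$. By \eqref{eq:Z} with $n=1$, we have $P_B(s)\ge(1-2s)\log B-\log4$. Therefore \eqref{eq:W} gives $\frac1n\log W_n\to\infty$.

\smallskip
In both cases Lemma \ref{lem:moran} yields $\dH X\ge s$. Letting $s\uparrow s(\xi,y)$ completes the proof of Theorem \ref{thm:main}.\qed

\section{Proofs of Theorems \ref{thm:U} and \ref{thm:E}}

\begin{proof}[Proof of Theorem \ref{thm:E}]
The case $\hn=0$ follows from $\dH E(0,0)=1$. By Lemma \ref{lem:point} we have $\hn(x)\le1$ on $\Omega$, which settles the case $\hn>1$. Let $0<\hn\le1$. For an admissible pair,
\[
\frac{\hn}{\xi(\hn,\nu)}=(\hn+\theta)(1-\theta)\le\frac{(1+\hn)^2}4,
\qquad\text{that is,}\qquad
\xi(\hn,\nu)\ge\frac{4\hn}{(1+\hn)^2}.
\]
The last expression increases with $\hn\in[0,1]$. So Proposition \ref{prop:upper}, with $\beta=4\hn/(1+\hn)^2$, gives the upper bound for $\{x\colon\hn(x)\ge\hn\}$. Equality holds above for the admissible choice $\nu=2\hn/(1-\hn)$, read as $\infty$ when $\hn=1$. Since $E(\hn,\nu)\subseteq E(\hn)$, Theorem \ref{thm:main} gives the lower bound.
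\end{proof}

Corollary \ref{cor} follows in the same way from $\xi(\hn,\nu)\ge\xi(0,\nu)=\nu/(1+\nu)$.

\begin{proof}[Proof of Theorem \ref{thm:U}]
For $\hn<\hn'\le1$ we have
\[
E(\hn')\subseteq\mathcal U(y,\hn)\subseteq\{x\colon\hn(x)\ge\hn\}.
\]
The first assertion follows from Theorem \ref{thm:E} on letting $\hn'\downarrow\hn$.

For the second it suffices to show that $\mathcal U(y,1)$ misses $\Omega$. If $x$ belonged to both sets, then \eqref{eq:y} and \eqref{eq:dist} would give $L(N)\ge N-O(1)$, and in particular $\nu(x)>0$. But for the record times of $x$, \eqref{eq:record} gives $L(n_{k+1}-1)<n_{k+1}-n_k+c$. Hence $n_k$ would be bounded, which is absurd.
\end{proof}

\section{Proofs of Theorems \ref{thm:FG} and \ref{thm:F}}

Take $y=y_1$. Let $\Omega^*$ be the set of irrationals in $[0,1)$ whose expansion is not eventually constant; its complement is countable. For $x\in\Omega^*$, let $\ell^*(n)$ be the largest $l$ with $a_{n+1}(x)=\cdots=a_{n+l}(x)$. Put $L^*(N)=\max_{1\le n\le N}\ell^*(n)$, and define $\hn^*(x)$ and $\nu^*(x)$ by the formulas \eqref{eq:exp}.

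Theorems \ref{thm:E} and \ref{thm:main} hold for these exponents, with the same proofs, if the target words are now taken to be all constant words. Indeed, apart from \eqref{eq:exp}, the nature of $\ell$ and of the target words entered in only three places.

\begin{enumerate}
\item Lemma \ref{lem:overlap} holds with $c=1$, because $n<n'<n+\ell^*(n)$ implies $\ell^*(n')<\ell^*(n)$.

\item Estimate \eqref{eq:target} holds for $s>1/2$. By \eqref{eq:mult}, the word $b\cdots b$ of length $l\ge1$ has $q\ge b\,q_{l-1}(y_1)$. So the sum is at most $\zeta(2s)q_{l-1}(y_1)^{-2s}\ll e^{-\chi sl}$.

\item Estimate \eqref{eq:L} holds for $L^*$ on the same set $X$, because the copied blocks are constant and the digit at a marked position differs from its neighbours.
\end{enumerate}

It remains to relate $R_n$ to $L^*$, as is done for $b$-ary expansions in \cite[Section 1]{BL}. Fix $0<\gamma<1$, and put $l=\lceil\gamma n\rceil$ and $N=n-l$. Once $l>\ell^*(0)$ and $N\ge1$, we have
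\[
R_n(x)\ge\gamma n\iff L^*(N)\ge l.
\]
As $n\to\infty$, the integer $N$ runs through all large values and $l/N\to\gamma/(1-\gamma)$. Since $\gamma$ is arbitrary,
\[
\liminf_{n\to\infty}\frac{R_n(x)}n=\frac{\hn^*(x)}{1+\hn^*(x)},\qquad
\limsup_{n\to\infty}\frac{R_n(x)}n=\frac{\nu^*(x)}{1+\nu^*(x)}.
\]
Now substitute $\hn=\alpha/(1-\alpha)$ and $\nu=\beta/(1-\beta)$. This pair is admissible exactly when $\beta>0$ and $\alpha\le\beta/(1+\beta)$, and then
\[
\xi(\hn,\nu)=\frac{\beta^2(1-\alpha)}{\beta-\alpha}.
\]
Also $\hn\le1$ exactly when $\alpha\le1/2$, and then $4\hn/(1+\hn)^2=4\alpha(1-\alpha)$. Theorems \ref{thm:FG} and \ref{thm:F} follow.\qed

\begin{thebibliography}{99}

\bibitem{BL} Y. Bugeaud and L. Liao, \emph{Uniform Diophantine approximation related to $b$-ary and $\beta$-expansions}, Ergodic Theory Dynam. Systems 36 (2016), 1--22; arXiv:1404.1889.

\bibitem{F} K. Falconer, \emph{Techniques in Fractal Geometry}, Wiley, Chichester, 1997.

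\bibitem{HV} R. Hill and S. Velani, \emph{The ergodic theory of shrinking targets}, Invent. Math. 119 (1995), 175--198.

\bibitem{K} A. Ya. Khinchin, \emph{Continued Fractions}, University of Chicago Press, Chicago, 1964.

\bibitem{KKP} M. Kirsebom, P. Kunde and T. Persson, \emph{Shrinking targets and eventually always hitting points for interval maps}, Nonlinearity 33 (2020); arXiv:1903.06977.

\bibitem{KKR} D. Kleinbock, I. Konstantoulas and F. K. Richter, \emph{Zero--one laws for eventually always hitting points in rapidly mixing systems}, Math. Res. Lett. 30 (2023).

\bibitem{L} Y. W. Lee, \emph{Prescribed realisation of longest runs in continued fractions}, arXiv:2606.00505.

\bibitem{LWWX} B. Li, B.-W. Wang, J. Wu and J. Xu, \emph{The shrinking target problem in the dynamical system of continued fractions}, Proc. London Math. Soc. 108 (2014), 159--186.

\bibitem{MU} R. D. Mauldin and M. Urba\'nski, \emph{Dimensions and measures in infinite iterated function systems}, Proc. London Math. Soc. 73 (1996), 105--154.

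\bibitem{NT} Y. Nakajima and H. Takahasi, \emph{Hausdorff dimension of sets with restricted, slowly growing partial quotients in semi-regular continued fractions}, arXiv:2209.08318.

\bibitem{RU} L. Rempe-Gillen and M. Urba\'nski, \emph{Non-autonomous conformal iterated function systems and Moran-set constructions}, Trans. Amer. Math. Soc. 368 (2016), 1979--2017; arXiv:1210.7469.

\bibitem{TZ} B. Tan and Q.-L. Zhou, \emph{Uniform Diophantine approximation and run-length function in continued fractions}, Ergodic Theory Dynam. Systems, published online 2024; arXiv:2301.05855.

\bibitem{WW} B.-W. Wang and J. Wu, \emph{On the maximal run-length function in continued fractions}, Ann. Univ. Sci. Budapest. Sect. Comput. 34 (2011), 247--268.

\bibitem{Z} X. Zhang, \emph{Hausdorff dimension of the set of eventually always hitting points on a self-conformal set}, arXiv:2311.06014.

\end{thebibliography}
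\end{document}
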